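\documentclass[twoside,12pt]{article}

\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}
\newenvironment{proofof}[1]{\begin{trivlist}\item[]{\it Proof of
#1.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\mc{{\mathbb C}}
\def\mz{{\mathbb Z}}
\def\cl{{\mathcal L}}
\def\ci{{\mathcal I}}
\def\ce{{\mathcal E}}
\def\co{{\mathcal O}}
\def\rr{{\mathbf r}}
\def\hh{{\mathbf h}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\se{{\mathsf e}}
\def\sff{{\mathsf f}}
\def\id{\mathrm{id}}
\def\ev{\mathrm{ev}}
\def\tr{\mathrm{tr}}
\def\rk{\mathrm{rank}\,}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ind{\mathrm{Ind}}
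\def\diag{\mathrm{diag}}
\def\detq{\mathrm{det}_q}
\def\bx{\beta^{\xi}}

\title{Jordan normal form and a Nullstellensatz for the adjoint coaction
on quantum matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The kernel of the co-orbit map of a $\mc$-point of the space of $N\times N$
quantum matrices is a substitute for the ideal of a conjugacy class.
We classify these kernels for all $N$, all $\mc$-points, and every
deformation parameter $q$ that is not a root of unity. Two points have the same
kernel exactly when they have the same Jordan blocks for the eigenvalue
zero, and their $q$-shifted non-zero eigenvalues have the same
Robinson--Schensted tableaux. We prove that the kernels are precisely the
invariant prime ideals of the reflection equation algebra modulo which the
coinvariants are constant. Consequently the $\mc$-points, which form a variety
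of dimension only $N$, detect every invariant ideal up to nilpotence.
Inclusions between kernels are described by the dominance order together with
inclusions between primitive ideals of $U_q(\mathfrak{gl}_n)$.
\end{abstract}

\section{Introduction}\label{intro}

Let $A=\co(M_q)$ be the algebra of $N\times N$ quantum matrices over $\mc$,
and let $H=\co(GL_q)$. Throughout, $q\in\mc^*$ is not a root of unity.
The Hopf algebra $H$ coacts on $A$ by
\[\beta:A\to A\otimes H,\qquad \beta(f)=\sum f_2\otimes S(f_1)f_3.\]
For a $\mc$-point $\xi$ of $M_q$, that is, a character $\ev_\xi$ of $A$,
Domokos, Fioresi and Lenagan \cite{dfl} introduced the {\it co-orbit map}
$\bx=(\ev_\xi\otimes\id)\circ\beta$. At $q=1$ its kernel $I_\xi$ is the ideal
of the closure of the conjugacy class of $\xi$. They computed $I_\xi$ for
$N=2$. For general $N$ they showed that $I_\xi$ is generated by
coinvariants when the classical orbit of $\xi$ is maximal and $q$ is
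transcendental over the field generated by the entries of $\xi$.

Two questions decide whether this is the right notion of a quantum orbit. When
do two points have the same orbit? And does every quantum orbit contain a
$\mc$-point? We answer both.

The answer to the first question is a Jordan normal form
(Theorem~\ref{jordan}). The ideal $I_\xi$ remembers the sizes of the nilpotent
Jordan blocks of $\xi$. Of the non-zero numbers among
$q^{-2}\xi_{11},\ldots,q^{-2N}\xi_{NN}$, read in this order, it remembers the
Robinson--Schensted tableaux. It remembers nothing else. So tableaux take
over the role that Jordan blocks with non-zero eigenvalue play at $q=1$.

The second question makes sense because $A$ has another product, that of the
reflection equation algebra $\cl$, for which $\beta$ is multiplicative. One
can therefore define quantum orbits without reference to points, as the
invariant prime ideals of $\cl$ modulo which the coinvariants are constant. We
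show that these are exactly the ideals $I_\xi$, and deduce a Nullstellensatz
for all invariant ideals (Theorem~\ref{null}). In particular the image of
$\bx$ is always a comodule algebra $\cl/I_\xi$, and every quantum orbit
arises in this way. The characters of $\cl$ itself are far too few for such a
statement: by \cite{mu} they are matrices with at most two eigenvalues.
Theorem~\ref{closure} describes when one orbit lies in the closure of another.

Quotients of $\cl$ were used to quantize semisimple orbits by Donin and Mudrov
\cite{dm}. Domokos \cite{d} combined $\cl$ with co-orbit maps to quantize
certain maximal orbits, including the nilpotent cone. The prime spectrum of
$\cl$ was found for $N=2$ by Ebrahim \cite{e}, and the $*$-representations of
$\cl$ are studied in \cite{dcm}. We know of no earlier classification of the
invariant primes of $\cl$, or of the ideals $I_\xi$, for general $N$.

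The main new step, in Section~\ref{singular}, passes from a prime of rank $r$
to a prime for $r\times r$ matrices. It is modelled on the restriction of a
matrix to its image, as used by Kraft and Procesi \cite{kp}.
Section~\ref{invertible} identifies the ideals of invertible points with
annihilators of simple highest weight modules. The results needed about these
are analogues of Duflo's theorem \cite{du} and of Joseph's classification of
the primitive ideals of $U(\mathfrak{gl}_n)$ (see \cite{ja}). For indeterminate
$q$, Verma module annihilators and Duflo's theorem are treated in
\cite{jl}, \cite{j}. We need all $q$ that are not roots of unity, so we
include proofs, which adapt the classical ideas credited there.

We now fix notation. The algebra $A=A_N$ has generators $x_{ij}$ and relations
\begin{gather*}
x_{ij}x_{il}=qx_{il}x_{ij},\qquad x_{ij}x_{kj}=qx_{kj}x_{ij},\qquad
x_{il}x_{kj}=x_{kj}x_{il},\\
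x_{ij}x_{kl}-x_{kl}x_{ij}=(q-q^{-1})x_{il}x_{kj}
\end{gather*}
for $i<k$ and $j<l$. It is a graded noetherian domain, $H=H_N=A[\detq^{-1}]$,
and $\Delta(x_{ij})=\sum_k x_{ik}\otimes x_{kj}$. Put
\[T=(x_{ij}),\qquad Q=\diag(q^{-2},q^{-4},\ldots,q^{-2N}).\]
We write $[I|J]$ for quantum minors and $f(\xi)$ for $\ev_\xi(f)$. By \cite{dl}
the $\beta$-coinvariants form a polynomial algebra on
$\tau_i=\sum_{|I|=i}q^{-2\sum_{j\in I}j}[I|I]$, $i=1,\ldots,N$.

Comodules are right comodules, and subspaces of $A$ carry the coaction
$\beta(f)=\sum f_{[0]}\otimes f_{[1]}$ unless we say otherwise. An $H$-comodule
is also a module over $U=U_q(\mathfrak{gl}_N)$, whose generators we call
$\se_i,\sff_i,K_j^{\pm1}$. Comodules are semisimple, with the classical
characters. We refer to \cite{ks} for this theory. The vector comodule is $V$,
and $V_\lambda$ is the simple comodule of highest weight $\lambda$.

\section{The ideals of classical points}\label{points}

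At $q=1$, the ideals of closures of conjugacy classes are the invariant prime
ideals of $\co(M)$ that meet the ring of invariants in a maximal ideal. To
carry this description over, we need an equivariant product.

For a partition $\lambda$, let $C(\lambda)\cong V_\lambda^*\otimes V_\lambda$
be the span of the matrix coefficients $t_{ab}$ of $V_\lambda$, taken in a basis
$(v_a)$ of weight vectors with dual basis $(v^a)$. Then
$A=\bigoplus C(\lambda)$, and $C(\lambda)C(\lambda')$ is the sum of the $C(\nu)$
with $V_\nu\subseteq V_\lambda\otimes V_{\lambda'}$. The formula
$\beta(fg)=\sum f_{[0]}g_2\otimes S(g_1)f_{[1]}g_3$ shows that
\begin{equation}\label{eq:m}
m:V_\lambda^*\otimes A\otimes V_\lambda\to A,\qquad
v^a\otimes f\otimes v_b\mapsto ft_{ab},
\end{equation}
is a comodule map.

Let $\rr$ be the universal r-form of $H$, see \cite[Chapter 10]{ks}. Its
non-zero values on generators are $\rr(x_{ii},x_{jj})=q^{\delta_{ij}}$ and
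$\rr(x_{ij},x_{ji})=q-q^{-1}$ for $i>j$. In its first argument it factors
through the lower triangular quotient of $H$, and in its second through the
upper triangular quotient. By Majid's transmutation \cite[7.4]{ma}, the product
\begin{equation}\label{eq:R}
f\star g=\sum f_{[0]}g_2\,\rr(f_{[1]},Sg_1)
\end{equation}
makes $A$ a graded comodule algebra $\cl$, the {\it reflection equation
algebra}. It is noetherian \cite[Proposition 3.1]{dl2}. The axioms of an r-form
give
\[f\star g=\sum\rr(f_1,g_2)f_2g_3\,\rr(f_3,Sg_1)
=\sum g_2f_1\,\rr(f_2,g_3)\rr(f_3,Sg_1),\]
that is,
\begin{equation}\label{eq:L}
f\star g=\sum g_{[0]}f_1\,\rr(f_2,g_{[1]}).
\end{equation}
Each of \eqref{eq:R} and \eqref{eq:L} is the map \eqref{eq:m} preceded by a
braiding, and braidings are invertible. Hence for every subcomodule $E$ of $A$,
\begin{equation}\label{eq:EC}
E\star C(\lambda)=EC(\lambda)=C(\lambda)\star E.
\end{equation}
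Also $f\star g=fg=g\star f$ when $f$ is a coinvariant. By \eqref{eq:EC}, a
subcomodule is a right ideal of $A$ if and only if it is a two-sided ideal of
$\cl$.

\begin{definition}
{\rm A subcomodule with these properties is an {\it invariant ideal}. A proper
invariant ideal $I$ is {\it prime} if, for subcomodules $E$ and $F$, the
inclusion $E\star F\subseteq I$ implies $E\subseteq I$ or $F\subseteq I$. It is
an {\it orbit ideal} if it is prime and contains
$\tau_1-c_1,\ldots,\tau_N-c_N$ for some $c_i\in\mc$.}
\end{definition}

A complex matrix $\xi$ is a $\mc$-point of $M_q$ if and only if the pairs
$(i,j)$ with $\xi_{ij}\neq0$ form the graph of a strictly increasing partial map
of $\{1,\ldots,N\}$, see \cite[Section 2]{dfl}. Such a map splits into fixed
points and disjoint paths. In particular an invertible $\mc$-point is diagonal.

The map $\bx$ is a comodule map \cite[Proposition 2.3]{dfl}, and its composite
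with the counit is $\ev_\xi$. So $I_\xi=\ker\bx$ is the largest subcomodule on
which $\ev_\xi$ vanishes. It is unchanged if $\xi$ is conjugated by a diagonal
matrix. Thus it is unchanged if the non-zero off-diagonal entries of $\xi$ are
rescaled.

\begin{proposition}\label{prime}
For every $\mc$-point $\xi$, the kernel $I_\xi$ is an orbit ideal.
\end{proposition}

\begin{proof}
The subcomodule $I_\xi A$ is killed by $\ev_\xi$, so $I_\xi$ is an invariant
ideal. It contains $\tau_i-\tau_i(\xi)$. Let $E$ and $F$ be finite dimensional
subcomodules not contained in $I_\xi$. Choose a weight vector $f\in E$ with
$f(\xi)\neq0$ whose weight $\nu$ is minimal. Since the first argument of $\rr$
sees only the lower triangular coaction, \eqref{eq:R} gives
\[(f\star g)(\xi)=f(\xi)\,g(q^{-\nu}\xi),\qquad
q^{-\nu}=\diag(q^{-\nu_1},\ldots,q^{-\nu_N}).\]
The weight $\nu$ is a sum of weights $\epsilon_j-\epsilon_i$ of generators
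$x_{ij}$ with $\xi_{ij}\neq0$. Hence $\nu_i=0$ whenever $\xi_{ii}\neq0$, and so
$I_{q^{-\nu}\xi}=I_\xi$. Therefore some $g\in F$ has $g(q^{-\nu}\xi)\neq0$, and
$E\star F\not\subseteq I_\xi$.
\end{proof}

Let $\mu(\xi)$ be the partition formed by the sizes of the nilpotent Jordan
blocks of $\xi$. Let $w(\xi)$ be the word formed by the non-zero diagonal
entries of $\xi Q$, in their order. The value $\tau_i(\xi)$ is the $i$th
elementary symmetric function of the letters of $w(\xi)$. For a word $w$ of
length $n$ in the alphabet $\mc^*$, write $I_w\subseteq A_n$ for the ideal of
the $n\times n$ point $\xi$ with $\xi Q=\diag(w)$.

Order $\mc^*$ partially by setting $a<q^{2k}a$ for $k\geq1$. Each coset of
$q^{2\mz}$ is then a totally ordered alphabet. Let $P(w)$ be the family of
Robinson--Schensted insertion tableaux of the subwords of $w$ in the various
cosets. By Knuth's theorem \cite{kn}, $P(w)=P(w')$ if and only if $w$ and $w'$
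are connected by the following moves on consecutive letters:
\begin{equation}\label{eq:knuth}
\begin{aligned}
ab&\leftrightarrow ba&&(a,b\text{ incomparable}),\\
acb&\leftrightarrow cab&&(a\leq b<c),\\
bac&\leftrightarrow bca&&(a<b\leq c).
\end{aligned}
\end{equation}

\begin{theorem}\label{jordan}
Let $\xi$ and $\xi'$ be $\mc$-points of $M_q$. Then $I_\xi=I_{\xi'}$ if and
only if $\mu(\xi)=\mu(\xi')$ and $P(w(\xi))=P(w(\xi'))$.
\end{theorem}

\begin{theorem}\label{null}
\begin{itemize}
\item[(i)] Every orbit ideal equals $I_\xi$ for some $\mc$-point $\xi$.
\item[(ii)] Let $I$ be an invariant ideal, and let $\sqrt I$ be the intersection
of the $I_\xi$ over all $\mc$-points $\xi$ with $\ev_\xi(I)=0$. Then some
$\star$-power of $\sqrt I$ lies in $I$. In particular, every prime invariant
ideal is an intersection of kernels of co-orbit maps.
\end{itemize}
\end{theorem}

\begin{theorem}\label{closure}
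We have $I_\xi\subseteq I_{\xi'}$ if and only if $\mu(\xi)$ and $\mu(\xi')$ have
the same size, $\mu(\xi')\leq\mu(\xi)$ in the dominance order, and
$I_{w(\xi)}\subseteq I_{w(\xi')}$.
\end{theorem}

Block diagonal matrices realize all the possible invariants. So the orbit
ideals are in bijection with the pairs consisting of a partition and a family
of semistandard tableaux, one for each coset of $q^{2\mz}$, with $N$ boxes in
all. The proofs are completed in Section~\ref{general}. The following
observation lets us work one block at a time.

\begin{lemma}\label{blocks}
Let $\xi Q$ and $\xi'Q$ be block diagonal, with $k$th blocks $\xi_kQ$ and
$\xi_k'Q$ of size $n_k$, where in each block $Q$ is taken for that size. If
$I_{\xi_k}\subseteq I_{\xi_k'}$ for all $k$, then $I_\xi\subseteq I_{\xi'}$.
\end{lemma}

\begin{proof}
The blocks of $\xi$ and $\xi'$ are $c_k\xi_k$ and $c_k\xi'_k$ for certain
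scalars $c_k$. Scaling is a comodule automorphism, so
$I_{c_k\xi_k}\subseteq I_{c_k\xi_k'}$. Both evaluation maps factor through
$A\to\bigotimes_k A_{n_k}$, which is a comodule map for the block diagonal
subgroup. The image of $I_\xi$ lies in the kernel of
$\bigotimes_k\beta^{c_k\xi_k}$, hence in that of
$\bigotimes_k\beta^{c_k\xi'_k}$. Thus $\ev_{\xi'}(I_\xi)=0$.
\end{proof}

\section{Co-orbit maps of singular matrices}\label{singular}

Let $\xi$ be a $\mc$-point of rank $r$, and let $R$ be the set of its non-zero
rows. Define an $r\times r$ point $\xi^\flat$ by
\[\xi^\flat Q=(\xi Q)_{R,R}.\]
The right hand side is the matrix of $\xi Q$ acting on its own image. So
$w(\xi^\flat)=w(\xi)$, and $\rk(\xi^\flat)^k=\rk\xi^{k+1}$ for all $k$. We
shall extend the operation $\flat$ to all prime invariant ideals.

To compare matrices of different sizes we use a quantum form of trace
identities. The Hecke algebra $\mathcal H_k$ acts on $V^{\otimes k}$ through the
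braiding, and maps onto $\End^H(V^{\otimes k})$ by quantum Schur--Weyl duality.
Fix $n\geq0$ and a finite sequence $\hh=(h_d)_{d\geq0}$ with
$h_d\in\mathcal H_{d+n}$. Define a matrix over $A$ by
\[\Theta_N(\hh)=\sum_d\tr_{1,\ldots,d}
\bigl(h_d\,((TQ)^{\otimes d}\otimes1)\bigr)\in\End(V^{\otimes n})\otimes A,\]
where $\tr_{1,\ldots,d}$ is the trace over the first $d$ tensor factors. Let
$E_N(\hh)$ be the span of its entries.

\begin{lemma}\label{traces}
\begin{itemize}
\item[(i)] $E_N(\hh)$ is a subcomodule, and every simple subcomodule of $A$ has
this form.
\item[(ii)] There is a sequence $\hh^+$, independent of $N$, such that
$E_N(\hh^+)$ is spanned by the entries of $\Theta_N(\hh)T^{\otimes n}$.
\item[(iii)] If $\xi$ has rank $r$, then $E_N(\hh^+)\subseteq I_\xi$ if and only
if $E_r(\hh)\subseteq I_{\xi^\flat}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $X=V^{\otimes d}$ and $Y=V^{\otimes n}$, and write $Q_a$ for the
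eigenvalue of the tensor power of $Q$ on a basis vector $v_a$. We have comodule
maps
\[\mc\to X^*\otimes X,\ \ 1\mapsto\sum Q_av^a\otimes v_a,\qquad
Y\otimes Y^*\to\mc,\ \ v_j\otimes v^i\mapsto\delta_{ij}Q_i^{-1}.\]
They identify $\End^H(X\otimes Y)$ with $\Hom^H(Y\otimes Y^*,X^*\otimes X)$.
Compose the map corresponding to $h_d$ with $X^*\otimes X\to A$, and sum over
$d$. Since $h_d$ preserves weights, the result is
$v_j\otimes v^i\mapsto Q_j^{-1}\Theta_N(\hh)_{ij}$. By semisimplicity every
comodule map $Y\otimes Y^*\to A$ arises so. A simple subcomodule of $A$ has a
highest weight with coordinate sum zero, so it is a quotient of $Y\otimes Y^*$
for large $n$.

(ii) Let $h^+_{d+n}=c\,(h_d\otimes1)\in\mathcal H_{d+2n}$, where $c$ is the
braiding of the last two groups of $n$ strands, and let the other terms of
$\hh^+$ be zero. Then $\Theta_N(\hh^+)$ is the image of
$\Theta_N(\hh)T^{\otimes n}Q^{\otimes n}$ under
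$B\mapsto\tr_{1,\ldots,n}(c(B\otimes1))$. This linear map is a partial transpose
of the R-matrix of $Y\otimes Y$, so it is invertible.

(iii) Let $\zeta$ be a quantum matrix over any algebra whose rows outside an
$r$-element set $R$ vanish, and let $\zeta_R$ be the $r\times N$ matrix of the
remaining rows. Define $\zeta^\flat$ as above, and let $V'$ be spanned by the
$v_i$ with $i\in R$. The Hecke algebra preserves the tensor powers of $V'$ and
acts there as it does for $GL_r$. The operator
$h_d((\zeta Q)^{\otimes d}\otimes\zeta^{\otimes n})$ takes values in such a
tensor power, so its partial trace can be computed in $V'$. This gives
\begin{equation}\label{eq:flat}
\Theta_N(\hh)(\zeta)\,\zeta^{\otimes n}
=\Theta_r(\hh)(\zeta^\flat)\,\zeta_R^{\otimes n},
\end{equation}
where zero rows are omitted on the left. For $\zeta=\xi$ the matrix
$\xi_R^{\otimes n}$ has a right inverse, and (iii) follows from (i) and (ii).
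\end{proof}

The {\it rank} of a proper invariant ideal is the least $r$ such that it
contains all minors of size $r+1$. The rank of $I_\xi$ is the rank of $\xi$.
For $r<N$ let
\[\pi:A\to\bar A=A/(x_{ij}\mid i>r)\]
be the projection onto $r\times N$ quantum matrices. The first $r$ columns
generate a copy of $A_r$ in $\bar A$. For an invariant ideal $J$ of $A_r$, let
$\Ind(J)$ be the largest subcomodule of $A$ that $\pi$ maps into $J\bar A$. It
is an invariant ideal.

\begin{proposition}\label{reduction}
Let $I$ be a prime invariant ideal of rank $r<N$. There is a prime invariant
ideal $I^\flat$ of $A_r$ with the following properties.
\begin{itemize}
\item[(i)] $\pi(I)\subseteq I^\flat\bar A$ and $I=\Ind(I^\flat)$.
\item[(ii)] $E_N(\hh^+)\subseteq I$ if and only if $E_r(\hh)\subseteq I^\flat$.
\item[(iii)] If $I=I_\xi$, then $I^\flat=I_{\xi^\flat}$.
\end{itemize}
\end{proposition}

For $r=0$ this is trivial, with $A_0=\mc$. Fix $I$ of rank $r$, where $0<r<N$,
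for the rest of the section.

Let $\co(G_r)=H/(x_{ij}\mid i>r\geq j)$ be the coordinate ring of the block
upper triangular subgroup $G_r$. Its upper left block gives a Hopf subalgebra
$H_r$. The coaction $\beta$ induces a coaction $\bar\beta$ of $\co(G_r)$ on
$\bar A$, which restricts to the adjoint coaction of $H_r$ on $A_r$. Also
$\Delta$ induces a multiplicative coaction of $H$ on $\bar A$, which we call the
{\it column coaction}.

Let $\fa$ be the sum of the $C(\lambda)$ for which $\lambda$ has more than $r$
parts. By Pieri's rule $\fa=C(1^{r+1})A$, so $\fa\subseteq I$ and $\pi(\fa)=0$.
Put
\[W_k=V_{(k^r)},\qquad C_k=C(k^r),\qquad D_k=\pi(C_k).\]
Then $C_kC_l\equiv C_{k+l}$ modulo $\fa$. Thus $D_kD_l=D_{k+l}$, and
$\bar AD_k=D_k\bar A$ because the spaces $C(\lambda)$ commute. As $I$ is prime
and $C_1\not\subseteq I$, no $C_k$ lies in $I$. So by \eqref{eq:EC},
\begin{equation}\label{eq:cancel}
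EC_k\subseteq I\ \Longrightarrow\ E\subseteq I
\qquad\text{for every subcomodule }E.
\end{equation}
Let $v_0$ be the highest weight vector of $W_k$. Its weight is the only weight
of $W_k$ supported on the first $r$ coordinates, so $\pi(t_{ab})=0$ for
$a\neq0$. Hence $D_k$ is simple under the column coaction. It contains
$\delta^k$, where $\delta$ is the quantum determinant of $A_r$. Evaluation at
$v_0$ is a $G_r$-map $p:W_k^*\to\mc_{-k}$ onto a one-dimensional comodule, and
\begin{equation}\label{eq:factor}
\pi\circ m:W_k^*\otimes A\otimes W_k\to\bar A
\quad\text{factors through}\quad p\otimes\pi\otimes\id.
\end{equation}

\begin{lemma}\label{descent}
If $E$ is a subcomodule of $A$ with $\pi(E)\subseteq\pi(I)$, then
$E\subseteq I$.
\end{lemma}

\begin{proof}
We first show that a subcomodule $E'$ of $\ker\pi$ lies in $\fa$. Since
$\Delta(\ker\pi)\subseteq\ker\pi\otimes A$, we have
$\ker\pi=\bigoplus Z_\lambda\otimes V_\lambda$ for certain subspaces
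$Z_\lambda\subseteq V_\lambda^*$. If $\lambda$ has at most $r$ parts, then
$Z_\lambda\neq V_\lambda^*$, because the highest matrix coefficient is a product
of leading minors of size at most $r$. Contracting the projection of $E'$ to
$C(\lambda)$ with $V_\lambda^*$ on the right gives a subcomodule of
$V_\lambda^*$ inside $Z_\lambda$. So this projection is zero.

We may assume that $E$ is finite dimensional. Choose a finite dimensional
subcomodule $F\subseteq I$ with $\pi(E)\subseteq\pi(F)$. We claim that for large
$k$ there is an $H$-comodule map
\[\psi:W_k^*\otimes E\to W_k^*\otimes F
\quad\text{with}\quad(p\otimes\pi)\psi=p\otimes\pi.\]
View $\pi|_E$ as a $G_r$-coinvariant $\bar u\in\pi(F)\otimes E^*$. Lift it to a
vector $u\in F\otimes E^*$ that is coinvariant for the block diagonal subgroup,
which is cosemisimple. Then $u$ has weight zero and is killed by $\se_i$ for
$i\neq r$. It is killed by $\se_r^{k+1}$ for large $k$. As a module over
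$U^+$, the space $W_k^*$ is generated by its lowest weight vector $v^0$, subject
to exactly these relations. So $v^0\mapsto1\otimes u$ defines a $U^{\geq0}$-map
$W_k^*\to\mc_{-k}\otimes F\otimes E^*$. Its composite with $\pi$ is
$p\otimes\bar u$.

For finite dimensional $H$-comodules $X$ and $Y$, composition with $p$ is a
bijection
\[\Hom^H(X,W_k^*\otimes Y)\to\Hom_{U^{\geq0}}(X,\mc_{-k}\otimes Y).\]
Indeed, by duality we may take $Y$ trivial and $X$ simple, and then a map on the
right factors through the lowest weight line of $X$. Our $U^{\geq0}$-map
therefore lifts to an $H$-comodule map, which proves the claim.

Now $m(\psi\otimes\id)$ and $m$ are comodule maps
$W_k^*\otimes E\otimes W_k\to A$. The first has its image in
$FC_k\subseteq I$. By \eqref{eq:factor} their difference has its image in
$\ker\pi$, hence in $\fa\subseteq I$. So $EC_k\subseteq I$, and
\eqref{eq:cancel} applies.
\end{proof}

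Define
\[\ci=\{f\in\bar A\mid fD_k\subseteq\pi(I)\text{ for some }k\},\qquad
I^\flat=\ci\cap A_r.\]
The properties of the $D_k$ show that $\ci$ is a right ideal containing
$\pi(I)$, and that $fD_k\subseteq\ci$ implies $f\in\ci$. By \eqref{eq:factor},
multiplication gives a $G_r$-map
$\mc_{-k}\otimes\bar A\to(\bar A/\pi(I))\otimes W_k^*$. Its kernel consists of
the $f$ with $fD_k\subseteq\pi(I)$. So $\ci$ is stable under $\bar\beta$, and
$I^\flat$ is an invariant ideal of $A_r$.

\begin{lemma}\label{inverse}
Let $t$ be a matrix over $\bar A$ with $n$ rows. Assume that the linear span of
its columns is stable under the column coaction, applied entrywise, and contains
the columns of an $n\times n$ matrix over $A_r$ that is invertible over $H_r$.
If $y$ is a row vector over $\bar A$ and $yt$ has entries in $\ci$, then so does
$y$.
\end{lemma}

\begin{proof}
The right submodule $Z$ of $\bar A^n$ generated by the columns of $t$ is stable
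under the column coaction, and $yZ\subseteq\ci$. For large $k$ it contains
$\delta^k$ times each standard basis vector. Since $D_k$ is simple, it contains
$D_k$ times each standard basis vector. So $y_iD_k\subseteq\ci$ for all $i$.
\end{proof}

\begin{lemma}\label{extended}
We have $\ci=I^\flat\bar A$.
\end{lemma}

\begin{proof}
Let $B\subseteq\bar A$ and $B'\subseteq\co(G_r)$ be the subalgebras generated by
the last $N-r$ columns. They are quantum matrix algebras of sizes
$r\times(N-r)$ and $N\times(N-r)$. By the bases of ordered monomials,
multiplication gives an isomorphism $A_r\otimes B\to\bar A$ and an injection
$H_r\otimes B'\to\co(G_r)$. For $y\in A_r$ and $z\in B$ we have
\[\bar\beta(yz)=\sum y_{[0]}z_2\otimes S(z_1)y_{[1]}z_3,\qquad
\sum z_1\otimes z_2\otimes z_3\in A_r\otimes\bar A\otimes B'.\]
So the second tensor factor lies in $H_rB'\cong H_r\otimes B'$. Applying the
counit of $H_r$ turns $\bar\beta(yz)$ into $(y\otimes1)\Delta(z)$, where
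$\Delta:B\to\bar A\otimes B'$ is matrix comultiplication.

Let $f\in\ci$, and write $f=\sum y_iz_i$, where $y_i\in A_r$ and $(z_i)$ is a
basis of the part of $B$ of degree at most $d$. Write
$\Delta(z_i)=\sum_bt_{ib}\otimes s_b$, where $(s_b)$ is a basis of the part of
$B'$ of degree at most $d$. We have just shown that $\sum_iy_it_{ib}\in\ci$ for
all $b$. By coassociativity the columns of $t$ span a subcomodule for the column
coaction. Composing $\Delta$ with the projection $B'\to B$ that kills the last
$N-r$ rows gives the left coaction of $A_r$ on $B$. Its matrix in the basis
$(z_i)$ is invertible over $H_r$, and its columns are linear combinations of
those of $t$. By Lemma~\ref{inverse}, all $y_i$ lie in $\ci\cap A_r$.
\end{proof}

\begin{proofof}{Proposition~\ref{reduction}}
By Lemma~\ref{extended}, $\pi(I)\subseteq I^\flat\bar A$. Conversely, let $E$ be
a finite dimensional subcomodule with $\pi(E)\subseteq\ci$. Then
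$\pi(EC_k)\subseteq\pi(I)$ for large $k$. Lemma~\ref{descent} and
\eqref{eq:cancel} give $E\subseteq I$. This proves (i).

Apply \eqref{eq:flat} to $\zeta=\pi(T)$, and write $\bar T$ for the $r\times N$
matrix $\zeta_R$. We find that
\begin{equation}\label{eq:piE}
\pi(E_N(\hh^+))\text{ is spanned by the entries of }
\Theta_r(\hh)\bar T^{\otimes n}.
\end{equation}
The matrix $\bar T^{\otimes n}$ satisfies the hypotheses of Lemma~\ref{inverse},
so (ii) follows from (i). Then (iii) follows from (ii) and Lemma~\ref{traces}.

It remains to prove that $I^\flat$ is prime; it is proper by (i). The second
argument of $\rr$ factors through $\co(G_r)$. So \eqref{eq:L} shows that
$\ker\pi$ is an ideal of $\cl$, and $\bar A$ inherits the product $\star$. It
also shows that $\bar A\star J\subseteq J\bar A$ for every subcomodule $J$ of
$A_r$.

Let $\rho:H\to H_r$ be the Hopf algebra map $T\mapsto\diag(T_r,1)$, where $T_r$
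is the matrix of generators of $H_r$, and let $\rr_r$ be the r-form of $H_r$.
For $g\in H$ and $h\in H_r\subseteq\co(G_r)$ we have
$\rr(g,h)=\rr_r(\rho(g),h)$, since both sides are skew pairings and they agree
on generators. The left coaction of $\co(G_r)$ on $\bar A$ takes values in
$H_r\otimes\bar A$. Thus in $\bar A$ formula \eqref{eq:R} involves only the
braiding of $H_r$. It follows that $\star$ restricts to the reflection equation
product of $A_r$, and that $J\star\bar A=J\bar A$. For invariant ideals $J_1$
and $J_2$ of $A_r$ we get
\[J_1\bar A\star J_2\bar A=J_1\star\bar A\star J_2\star\bar A
\subseteq J_1\star J_2\star\bar A=(J_1\star J_2)\bar A.\]

Suppose that $J_1\star J_2\subseteq I^\flat$. Then
$\Ind(J_1)\star\Ind(J_2)\subseteq I$, so $\Ind(J_i)\subseteq I$ for some $i$. If
$E_r(\hh)\subseteq J_i$, then $E_N(\hh^+)\subseteq\Ind(J_i)\subseteq I$ by
\eqref{eq:piE}, and so $E_r(\hh)\subseteq I^\flat$ by (ii).
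Lemma~\ref{traces} (i) gives $J_i\subseteq I^\flat$.
\end{proofof}

\section{Co-orbit maps of invertible matrices}\label{invertible}

In this section all words have length $N$ unless stated otherwise.

\begin{proposition}\label{invertible-main}
\begin{itemize}
\item[(i)] Every orbit ideal of rank $N$ equals $I_w$ for some word $w$.
\item[(ii)] $I_w=I_{w'}$ if and only if $P(w)=P(w')$.
\end{itemize}
\end{proposition}

We start from the case $N=2$, which is \cite[Proposition 3.1]{dfl} and its
proof. If $a\not>b$, then $I_{ab}$ is generated by $\tau_1-(a+b)$ and
$\tau_2-ab$, and it contains no power of $x_{21}$. If $a=q^{2k}b$ with $k\geq1$,
then $A_2/I_{ab}$ is the sum of simple comodules of dimensions
$1,3,\ldots,2k-1$. Lemma~\ref{blocks} and its proof give two consequences for
any $N$.

\begin{itemize}
\item[(A)] If $w_i\not>w_{i+1}$ and $w'$ is obtained by exchanging these
letters, then $I_w\subseteq I_{w'}$. Equality holds if the letters are
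incomparable.
\item[(B)] Let $\xi Q=\diag(w)$ and let $\phi:X\to A$ be a comodule map. Then
$\ev_\xi\phi$ kills all weight spaces of $X$ except $X_0$. If
$w_i=q^{2k}w_{i+1}$ with $k\geq1$, it also kills the simple components of
dimension greater than $2k-1$ for the subgroup $GL_2$ in positions $i,i+1$.
\end{itemize}

For simple $X$, the multiplicity of $X$ in $A/I_w$ is the dimension of the space
of functionals $\ev_\xi\phi$.

The formula $\ell(f)=\sum\rr(\,\cdot\,,f_1)\rr(f_2,\,\cdot\,)$ defines the
Drinfeld map $\ell:\cl\to U$. It is an algebra homomorphism, and it carries
$\beta$ to the adjoint action of $U$, see \cite[7.4]{ma}. The axioms of an
r-form give $\Delta\ell(\cl)\subseteq U\otimes\ell(\cl)$. Through $\ell$, every
$U$-module is an $\cl$-module whose annihilator is an invariant ideal.

Choose square roots on $\mc^*$ so that $\sqrt{q^2a}=q\sqrt a$. Let $M(w)$ be the
Verma module on whose highest weight vector $K_j$ acts by $q^j\sqrt{w_j}$, and
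let $L(w)$ be its simple quotient.

\begin{lemma}\label{ann}
$L(w)$ is a simple $\cl$-module with annihilator $I_w$.
\end{lemma}

\begin{proof}
Let $\xi Q=\diag(w)$. Let $u$ be the highest weight vector of $L(w)$, and $u^*$
the dual functional. We have $\rr(f,\,\cdot\,)\in U^{\geq0}$ and
$\rr(\,\cdot\,,f)\in U^{\leq0}$, and both equal $K_j$ for $f=x_{jj}$. Hence
\[\langle u^*,\ell(f)u\rangle=f(\xi).\]
So the annihilator lies in $I_w$. Conversely,
$\ell(I_w)U^{\leq0}\subseteq U^{\leq0}\ell(I_w)$ by equivariance, so $u^*$ kills
the submodule $\ell(I_w)L(w)$. This submodule is therefore zero.

The minor $[i,\ldots,N|i,\ldots,N]$ is mapped by $\ell$ to $K_i^2\cdots K_N^2$.
These elements separate the weights of $L(w)$. Their images under the adjoint
action of $\se_{i-1}$ and $\sff_{i-1}$ are non-zero multiples of $\se_{i-1}$ and
$\sff_{i-1}$ times monomials in the $K_j$. So every $\cl$-submodule is a
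$U$-submodule.
\end{proof}

Write $\fm_w$ for the ideal of $\mc[\tau_1,\ldots,\tau_N]$ generated by the
$\tau_i-\tau_i(\xi)$. The next proof uses the determinant of Parthasarathy,
Ranga Rao and Varadarajan \cite{prv}, as does \cite{jl}.

\begin{lemma}\label{determinant}
If there are no $i<j$ with $w_i>w_j$, then $I_w=\fm_wA$, and each simple
comodule $X$ has multiplicity $\dim X_0$ in $A/I_w$.
\end{lemma}

\begin{proof}
By \cite[Section 3.1]{ay}, $A$ is a free graded left
$\mc[\tau_1,\ldots,\tau_N]$-module. Hence so is $\Hom^H(X,A)$. Its Hilbert series
is the classical one. So by \cite{k} it has a homogeneous basis
$\phi_1,\ldots,\phi_n$, where $n=\dim X_0$, whose degrees $d_i$ are the
generalized exponents. Hesselink's formula \cite{h} says that $\sum t^{d_i}$ is
the constant term of
$\mathrm{ch}(X)\prod_{\alpha>0}(1-e^{-\alpha})/(1-te^{-\alpha})$.
Differentiating at $t=1$ gives
\begin{equation}\label{eq:degree}
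\sum_id_i=\sum_{\alpha>0}\sum_{k\geq1}\dim X_{k\alpha}.
\end{equation}

Let $\Phi(w)$ be the $n\times n$ matrix of the functionals $\ev_\xi\phi_i$ on
$X_0$. Its rank is the multiplicity of $X$ in $A/I_w$. Its determinant is a
homogeneous polynomial in $w$ of degree $\sum d_i$. This polynomial is not zero.
Indeed, if $L(w)$ is finite dimensional, then $A/I_w\cong\End\,L(w)$ by
Lemma~\ref{ann}, and this contains $X$ exactly $n$ times when the highest weight
is sufficiently dominant.

Fix $i<j$ and $k\geq1$, and put $\alpha=\epsilon_i-\epsilon_j$. On a dense subset
of the hyperplane $w_i=q^{2k}w_j$, all other pairs of letters are incomparable.
There (A) lets us move $w_j$ next to $w_i$ without changing the rank of $\Phi$.
By (B) the corank of $\Phi$ is then at least $\dim X_{k\alpha}$. So $\det\Phi$ is
divisible by $(w_i-q^{2k}w_j)^{\dim X_{k\alpha}}$. By \eqref{eq:degree} it is a
non-zero constant times the product of these factors.

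Under our hypothesis $\Phi(w)$ is therefore invertible. So $X$ has multiplicity
$n$ both in $A/\fm_wA$ and in its quotient $A/I_w$.
\end{proof}

The central elements $\ell(\tau_i)$ act on $M(w)$ by the elementary symmetric
functions of the letters of $w$. So $M(w)$ has finite length, and its composition
factors $L(w')$ have the same multiset of letters, or {\it content}, as $w$. Let
$\co$ be the category of weight modules of finite length with composition factors
of the form $L(w)$. It is stable under tensoring with finite dimensional
comodules, and it decomposes according to content.

\begin{proofof}{Proposition~\ref{invertible-main} (i)}
We follow the method of Bernstein and Gelfand \cite{bg}. Let $I$ be an orbit
ideal of rank $N$. The value of $\tau_N$ modulo $I$ is non-zero, so
$I\supseteq\fm_wA$ for some word $w$. Arrange $w$ so that the letters of each
coset are consecutive and weakly decreasing, and put $M=M(w)$.

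No module with the content of $w$ has a weight above the highest weight of $M$.
Thus $\Hom_U(M,\,\cdot\,)$ takes a weight space of the component of that content,
and $M$ is projective in $\co$. So is $X\otimes M$, for any finite dimensional
comodule $X$. The Verma filtration of $X^*\otimes M$ shows in the same way that
\[\dim\Hom_U(X\otimes M,M)=\dim X_0.\]

If $w_i=q^{2k}w_{i+1}$ with $k\geq1$, then $\sff_i^k$ applied to the highest
weight vector generates the Verma module with these two letters exchanged.
Repeating this, we find a composition factor $L(w')$ of $M$ with $w'$ as in
Lemma~\ref{determinant}. So $M$ has annihilator $\fm_wA$. The action of $\cl$
gives an injection
\begin{equation}\label{eq:kostant}
\Hom^H(X,A/\fm_wA)\to\Hom_U(X\otimes M,M),
\end{equation}
which is bijective because the dimensions agree.

We claim that $M/IM$ has annihilator $I$. Write $I=F\star A$ with $F$ a finite
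dimensional subcomodule, so that $IM=FM$. Let $E$ be a finite dimensional
subcomodule of $A$ with $EM\subseteq FM$. By projectivity, the action map
$E\otimes M\to FM$ lifts to a map $E\otimes M\to F\otimes M$. By
\eqref{eq:kostant} for $X=F^*\otimes E$, this lift is induced by a comodule map
$E\to F\otimes A$, say $g\mapsto\sum f_s\otimes a_s$. Then
$g-\sum f_s\star a_s$ kills $M$, so it lies in $\fm_wA\subseteq I$. Hence
$E\subseteq I$, as claimed.

The annihilators of the composition factors of $M/IM$ contain $I$, and a product
of them lies in $I$. Since $I$ is prime it equals one of them. Now apply
Lemma~\ref{ann}.
\end{proofof}

\begin{lemma}\label{moves}
The moves \eqref{eq:knuth} do not change $I_w$.
\end{lemma}

\begin{proof}
The first move is covered by (A). For the others we may take $N=3$, by
Lemma~\ref{blocks}. Let $(w,w')$ be $(acb,cab)$ or $(bac,bca)$. Then
$I_w\subseteq I_{w'}$ by (A). Write $\gamma(n)$ and $\gamma'(n)$ for the
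dimensions of the images of $A^{\leq n}$, the part of degree at most $n$, in
$A/I_w$ and $A/I_{w'}$.

The word $w$ has two consecutive letters with $w_i=q^{2k}w_{i+1}$ and $k\geq1$.
By (B) and the branching rule from $GL_3$ to $GL_2$, the multiplicity of $V_\nu$
in $A/I_w$ is at most $k$, and is zero unless $|\nu_2|<k$. The constituents of
$A^{\leq n}$ have $\nu_1\leq n$ and $\nu_1+\nu_2+\nu_3=0$. So $O(n)$ weights
$\nu$ contribute, each with $\dim V_\nu=O(n^3)$. Thus $\gamma(n)=O(n^4)$.

The word $w'$ has two consecutive letters with $w'_j\leq w'_{j+1}$. By the case
$N=2$, no power $x_{j+1,j}^s$ lies in $I_{w'}$. In degree $s$, the weight of this
element occurs only in $V_{(s,0,-s)}$, which has dimension $(s+1)^3$. Thus
$\gamma'(n)\geq n^4/4$.

Suppose that $I_w\neq I_{w'}$. The ring $\cl/I_w$ is noetherian, and primitive by
Lemma~\ref{ann}. By Goldie's theorem $I_{w'}/I_w$ contains a regular element, of
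degree at most $d$, say, where $d\geq1$. Then
$\gamma'(n)\leq\gamma(n)-\gamma(n-d)$. Summing over $n=d,2d,\ldots,sd$ bounds a
quantity of order $s^5$ by $\gamma(sd)=O(s^4)$, a contradiction.
\end{proof}

\begin{proofof}{Proposition~\ref{invertible-main} (ii)}
The ideal $I_w$ determines the content of $w$. Fix a content $\chi$. By
Lemma~\ref{moves} it suffices to find at least as many ideals $I_w$ of content
$\chi$ as there are families of tableaux of content $\chi$. We distinguish them
by string parameters, in the sense of \cite{bz}.

For a module $Z\in\co$ with a single content, let $\ce_aZ$ be the component of
$V^*\otimes Z$ whose content is obtained by changing one letter $a$ to
$q^{-2}a$. It is zero if there is no such letter. The functor $\ce_a$ is exact.
Identify the class of $M(w)$ in the Grothendieck group with the word $w$. Then
$\ce_a$ acts as the derivation that sends the letter $a$ to $q^{-2}a$ and the
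other letters to zero.

Whether $\ce_{a_s}\cdots\ce_{a_1}L(w)$ vanishes depends only on $I_w$. To see
this, note that it is a joint generalized eigenspace in
$(V^*)^{\otimes s}\otimes L(w)$ for the commuting operators given by the
$\ell(\tau_i)$ acting on the last $j$ tensor factors, $1\leq j\leq s+1$. Since
$\Delta\ell(\cl)\subseteq U\otimes\ell(\cl)$, these operators are given by fixed
matrices over $\cl$. So the polynomial relations among them, and hence their
joint spectrum, depend only on $I_w$.

In each coset meeting $\chi$, number the letters by consecutive integers in
increasing order, so that those of $\chi$ lie in an interval $[1,n]$. Consider
the following sequence of functors, applied from left to right:
\[\ce_2;\quad\ce_3,\ce_2;\quad\ldots;\quad\ce_n,\ce_{n-1},\ldots,\ce_2.\]
Concatenate these sequences over the cosets. The {\it string} of a non-zero
module of content $\chi$ is the list of exponents obtained by applying each
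functor in turn to the highest power that does not give zero. It is the
lexicographically largest list for which the result is non-zero. By exactness it
equals the string of some composition factor $L(w)$, and the latter depends only
on $I_w$. So it is enough to attach modules with different strings to different
families of tableaux.

Given such a family, read each column as a decreasing word. It is the highest
weight of a finite dimensional simple module for a diagonal block. Let $Z$ be
parabolically induced from the tensor product of these modules. By Weyl's
character formula, the class of $Z$ is the product over the columns of the
alternating sums of their rearrangements.

On one such factor, $\ce_s$ changes $s$ to $s-1$ if $s$ is present and $s-1$ is
absent, and gives zero otherwise. The highest non-vanishing power of $\ce_s$ thus
makes this change in every column where it is possible. By induction on $j$, just
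before the run $\ce_j,\ldots,\ce_2$ the entries of a column that are less than
$j$ have become $1,\ldots,t$, where $t$ is their number. During this run only an
entry $j$ can move. It lies in row $t+1$, and it is moved by the $\ce_s$ with
$s\geq t+2$. So the exponent of $\ce_s$ in this run is the number of entries $j$
in the first $s-1$ rows. Together with $\chi$, these numbers determine the
tableaux.
\end{proofof}

\section{The general case}\label{general}

The $k$th iterate of $\flat$ takes $\xi$ to a point of size $\rk\xi^k$, and for
large $k$ to the invertible point with word $w(\xi)$. By
Proposition~\ref{reduction}, if $\xi$ and $\xi'$ have the same size and the same
rank, then
\begin{equation}\label{eq:monotone}
I_{\xi^\flat}\subseteq I_{\xi'^\flat}\ \Longrightarrow\ I_\xi\subseteq I_{\xi'}.
\end{equation}

\begin{proofof}{Theorem~\ref{closure}}
For points of any sizes $N$ and $N'$, write $\xi'\preceq\xi$ if
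$E_N(\hh)\subseteq I_\xi$ implies $E_{N'}(\hh)\subseteq I_{\xi'}$ for all $\hh$.
When $N=N'$, this says that $I_\xi\subseteq I_{\xi'}$, by Lemma~\ref{traces} (i).
In general it forces $N'\leq N$: take for $h_0$ the antisymmetrizer in
$\mathcal H_{N+1}$, and $h_d=0$ for $d>0$. By Lemma~\ref{traces} (iii),
$\xi'\preceq\xi$ implies $\xi'^\flat\preceq\xi^\flat$.

Suppose that $I_\xi\subseteq I_{\xi'}$. The $\tau_i$ take the same values at both
points, so the two words have the same length. Iterating $\flat$ gives
$\rk\xi'^k\leq\rk\xi^k$ for all $k$, which means that $\mu(\xi')\leq\mu(\xi)$.
It also gives $I_{w(\xi)}\subseteq I_{w(\xi')}$.

For the converse, iterating \eqref{eq:monotone} settles the case
$\mu(\xi)=\mu(\xi')$. In particular $I_\xi$ depends only on $\mu(\xi)$ and
$w(\xi)$. We may therefore take $\xi Q$ and $\xi'Q$ to be direct sums of a
diagonal matrix and nilpotent Jordan blocks, in any order. The dominance order is
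generated by replacing two parts $(a,b)$ by $(a-1,b+1)$, where $a\geq b+2$ and
$b\geq0$. By Lemma~\ref{blocks} we are reduced to nilpotent points $\xi$ and
$\xi'$ of these two types.

If $b>0$, then both have rank $a+b-2$, and $\xi^\flat$ and $\xi'^\flat$ have types
$(a-1,b-1)$ and $(a-2,b)$. We conclude by induction on $b$ and
\eqref{eq:monotone}. If $b=0$, multiply the first superdiagonal entry of the
Jordan block $\xi$ by a scalar $t$. The ideal $I_\xi$ vanishes at the resulting
point for all $t\neq0$. So it vanishes at $t=0$, where the type is $(a-1,1)$.
\end{proofof}

\begin{proofof}{Theorem~\ref{jordan}}
Apply Theorem~\ref{closure} in both directions, and then
Proposition~\ref{invertible-main} (ii).
\end{proofof}

\begin{proofof}{Theorem~\ref{null}}
(i) We show by induction on $N$ that an orbit ideal $I$ equals $I_\xi$ for a point
$\xi$ whose zero rows come last. Let $r$ be the rank of $I$. For $r=N$ use
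Proposition~\ref{invertible-main} (i), and for $r=0$ take $\xi=0$.

Let $0<r<N$. For $i\leq r$, the element $\pi(\tau_i)$ is the $i$th basic
coinvariant of $A_r$. So $I^\flat$ is an orbit ideal, and by induction
$I^\flat=I_\zeta$, where the zero rows of $\zeta$ are its last $s$ rows.

We claim that $s\leq N-r$. An $r\times r$ minor of $\bar T$ uses at least $2r-N$
of the first $r$ columns. If $s>N-r$, this number exceeds $r-s=\rk\zeta$. Laplace
expansion along these columns then puts the minor in $I_\zeta\bar A$. Thus
$C_1\subseteq\Ind(I^\flat)=I$, which is false because $I$ has rank $r$.

Let $\xi$ have $\zeta$ as its upper left block, $\xi_{r-s+i,\,r+i}=1$ for
$i=1,\ldots,s$, and zeros elsewhere. This is a $\mc$-point whose non-zero rows are
the first $r$, and $\xi^\flat=\zeta$. By Proposition~\ref{reduction},
\[I_\xi=\Ind(I_\zeta)=\Ind(I^\flat)=I.\]

(ii) The algebra $\cl$ is noetherian and of countable dimension over $\mc$. Hence
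it is a Jacobson ring, and its centre acts by scalars on every simple module
\cite[9.1]{mr}. So the intersection of the primitive ideals $\fp\supseteq I$ is
nilpotent modulo $I$.

For such a $\fp$, let $\fp^\circ$ be the largest subcomodule contained in $\fp$.
It is an invariant ideal containing $I$, and it contains $\tau_i-c_i$ for suitable
scalars $c_i$. If $E\star F\subseteq\fp^\circ$ for subcomodules $E$ and $F$, then
\[E\star A\star F=A\star E\star F\subseteq\fp,\]
so $E$ or $F$ lies in $\fp^\circ$. Thus $\fp^\circ$ is an orbit ideal, and equals
some $I_\xi$ by (i). Therefore $\sqrt I$ lies in every $\fp$, and is nilpotent
modulo $I$. If $I$ is prime, this gives $\sqrt I=I$.
\end{proofof}

\begin{remark}
{\rm Let $N=3$ and $a<b<c$. Classically there is one conjugacy class with three
given distinct eigenvalues. Here there are four orbits, with ideals
\[I_{abc},\qquad I_{acb}=I_{cab},\qquad I_{bac}=I_{bca},\qquad I_{cba}.\]
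Over the nilpotent cone, on the other hand, the quantum orbits and their closure
order are the classical ones for every $N$.}
\end{remark}

\begin{remark}
{\rm We have not treated roots of unity, where the semisimplicity used throughout
fails. Nor have we computed the multiplicities of the simple comodules in every
image of $\bx$. By Lemma~\ref{ann}, that would include the corresponding problem
for the annihilators of all simple highest weight modules.}
\end{remark}

\end{document}
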